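\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ap}{\mathcal{A}_p}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rchi}{\widetilde{\chi}}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\PGamL}{\mathrm{P}\Gamma\mathrm{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
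\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Non-vanishing Lefschetz modules of $p$-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p$-Subgroup Complexes; Lefschetz Module; Quillen's Conjecture; Orbits of Linear Groups}
\subjclass[2020]{20D30, 20C15, 20D10, 20B15, 05E18}

\begin{abstract}
We prove the Lefschetz-module version of Quillen's conjecture for all finite $p$-solvable groups and all primes $p\geq 5$. More precisely, if such a group $G$ has trivial $p$-core, then some element of $O_{p'}(G)$ has a centraliser whose $p$-group complex has non-zero reduced Euler characteristic. No condition is imposed on the Sylow $p$-subgroups.

The main ingredient is an orbit theorem: for $p\geq 5$, an irreducible $p$-solvable linear group with non-trivial $p$-core has a vector stabiliser with a Sylow $p$-subgroup in which all elements of order $p$ commute. This orbit theorem fails for $p=3$.
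\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. Write $\Ap(G)$ for the Quillen poset, whose elements are the non-trivial elementary abelian $p$-subgroups of $G$. The Lefschetz module of $\Ap(G)$ is the virtual $\QQ G$-module $\sum_m(-1)^m\widetilde H_m(\Ap(G),\QQ)$. Its character is
\[ \lambda_G(g)=\rchi\big(\Ap(G)^g\big), \]
the reduced Euler characteristic of the fixed point subposet. For a group of Lie type in characteristic $p$ this is the Steinberg character up to sign. For every $G$ it vanishes on the elements of order divisible by $p$, and it serves as a generalised Steinberg character \cite{Q,W}.

If the $p$-core $O_p(G)$ is non-trivial, then $\lambda_G=0$. The converse is the Lefschetz-module version of Quillen's conjecture (see \cite[Section 8]{PS}):
\begin{center}
(L-QC)\qquad If $O_p(G)=1$, then $\lambda_G\neq 0$.
\end{center}
It asks whether the generalised Steinberg character is non-zero whenever it has a chance to be. It implies that $\Ap(G)$ has non-zero rational homology, and hence it implies D.~Quillen's original conjecture that $\Ap(G)$ is not contractible.

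The rational homology version was proved by Quillen for solvable groups \cite{Q} and by J.L.~Alperin for $p$-solvable groups (see \cite[Section 8.2]{Sm}). After the work of M.~Aschbacher and S.D.~Smith \cite{AS} and of K.I.~Piterman and Smith \cite{PS}, among others, a proof for all finite groups has been given in a recent preprint \cite{OA}. These results do not yield (L-QC), because homology in one degree may cancel against homology in another.

Much less is known about $\lambda_G$ itself. Aschbacher and P.B.~Kleidman established (L-QC) for almost simple groups \cite{AK}. Piterman showed that even $\lambda_G(1)$ is non-zero for most almost simple groups \cite{P}. At the other extreme, T.~Hawkes and I.M.~Isaacs proved that $\lambda_G(1)\neq0$ if $G$ is $p$-solvable with $O_p(G)=1$ and \emph{abelian} Sylow $p$-subgroups \cite{HI}. To our knowledge, (L-QC) has remained open for solvable groups in general.

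\smallskip

In this article we prove (L-QC) for $p$-solvable groups with arbitrary Sylow $p$-subgroups, provided that $p\geq5$. In fact, the character is already non-zero on the largest normal $p'$-subgroup $O_{p'}(G)$.

\begin{theorem}\label{thm:main}
Let $p\geq5$ be a prime and $G$ a finite $p$-solvable group with $O_p(G)=1$. Then there exists $x\in O_{p'}(G)$ such that
\[ \lambda_G(x)=\rchi\big(\Ap(C_G(x))\big)\neq0. \]
In particular, $G$ satisfies \textup{(L-QC)}: the even and the odd reduced rational homology of $\Ap(G)$ are not isomorphic as $G$-modules.
\end{theorem}

The usual route to (L-QC) is a congruence, which goes back to G.R.~Robinson (see \cite{AK,AS}). For instance, if the generalised Fitting subgroup $F^*(G)$ is an $r$-group with $r\neq p$, then it has no fixed points on $\Ap(G)$, so $\lambda_G(1)\equiv-1\pmod r$. This breaks down when several primes divide the order of $F^*(G)$. Nor can one always find an element with no fixed points (Example \ref{ex:semilinear}).

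We look instead for an element whose centraliser is small enough for the Hawkes--Isaacs theorem to apply. Recall that $\Omega_1(P)$ is the subgroup of $P$ generated by its elements of order $p$.

\begin{theorem}\label{thm:orbit}
Let $p\geq5$ be a prime, $V$ a finite vector space, and $H\leq\GL(V)$ an irreducible $p$-solvable group with $O_p(H)\neq1$. Then there exists $v\in V$ such that $\Omega_1(P)$ is abelian for every Sylow $p$-subgroup $P$ of $C_H(v)$.
\end{theorem}

The closest earlier result we know is due to Y.~Yang \cite[Theorem A]{Y}. For solvable $H$ and $p\geq5$, it gives a vector stabiliser whose Sylow $p$-subgroups are metabelian, and this is not enough for our purpose. The general plan for Theorem \ref{thm:orbit} is the standard one for orbit theorems, as in \cite{MW,Y}: one counts fixed vectors in the primitive case, and then colours the blocks of an imprimitivity decomposition. The point here is to identify which $p$-elements must be avoided. Those coming from field automorphisms cannot always be avoided, but they do no harm. Our proofs depend on the classification of the finite simple groups.

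We do not settle (L-QC) for groups that are not $p$-solvable, and we do not treat the primes $2$ and $3$. Example \ref{ex:three} shows that our method does not extend to $p=3$.

\smallskip

Section \ref{sec:prelim} collects the facts that we need on $\lambda_G$ and on coprime automorphisms of simple groups. Section \ref{sec:sets} deals with set stabilisers in permutation groups. Theorem \ref{thm:orbit} is proved in Section \ref{sec:linear} and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:examples} contains the examples.

\section{Preliminaries on the Lefschetz character}\label{sec:prelim}

All groups are finite and act on the right. Until the end of Section \ref{sec:main}, $p$ is a prime with $p\geq5$. The empty poset has reduced Euler characteristic $-1$.

\begin{lemma}\label{lm:coprime}
Let $K$ be a normal $p'$-subgroup of $G$.
\begin{enumerate}
\item If $x\in K$, then $\Ap(G)^x=\Ap(C_G(x))$.
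\item For every $g\in G$ we have $\lambda_{G/K}(gK)=\frac1{|K|}\sum_{k\in K}\lambda_G(gk)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in K$ normalises $E\in\Ap(G)$, then $[E,x]\leq E\cap K=1$. This gives (1).

By the Hopf trace formula, $\lambda_G$ is the alternating sum of the permutation characters on the chains of $\Ap(G)$, including the empty chain. Consider a chain of $\Ap(G/K)$ with largest term $N/K$. Its lifts to chains of $\Ap(G)$ correspond bijectively to the Sylow $p$-subgroups of $N$, and these are conjugate under $K$. Hence the $K$-orbits of chains of $\Ap(G)$ are in $G$-equivariant bijection with the chains of $\Ap(G/K)$. Taking $K$-fixed points in the permutation modules gives (2).
\end{proof}

\begin{definition}
A group is \emph{$\Omega$-abelian} if $\Omega_1(P)$ is abelian for its Sylow $p$-subgroups $P$.
\end{definition}

This property passes to subgroups and to direct products. A metacyclic group is $\Omega$-abelian. Indeed, as $p$ is odd, a metacyclic $p$-group $P$ is regular, and so $|\Omega_1(P)|\leq p^2$ (see \cite[III.10]{Hu}).

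\begin{theorem}[Hawkes--Isaacs \cite{HI}]\label{thm:HI}
Let $G$ be a $p$-solvable group with abelian Sylow $p$-subgroups and $O_p(G)=1$. Then $\rchi(\Ap(G))\neq0$.
\end{theorem}

This is stated in \cite{HI} for the poset of all non-trivial $p$-subgroups, which is homotopy equivalent to $\Ap(G)$ by \cite{Q}. We need a slight extension.

\begin{lemma}\label{lm:HI}
Let $G$ be $p$-solvable and $\Omega$-abelian, with $O_p(G)=1$. Then $\rchi(\Ap(G))\neq0$.
\end{lemma}

\begin{proof}
Put $\overline G=G/O_{p'}(G)$, $Q=O_p(\overline G)$ and $A=\Omega_1(Q)$. The group $\overline G$ is $\Omega$-abelian, so $A$ is elementary abelian. Also $C_{\overline G}(Q)\leq Q$, since $\overline G$ is $p$-solvable with $O_{p'}(\overline G)=1$.

As $p$ is odd, a $p'$-element that centralises $A$ centralises $Q$ \cite[Theorem 5.3.10]{Go}, and is therefore trivial. Thus $C_{\overline G}(A)$ is a normal $p$-subgroup, and it lies in $Q$. An element of order $p$ of $\overline G$ lies in a Sylow $p$-subgroup together with $A$, so it centralises $A$. Hence it lies in $Q$, and then in $A$.

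Let $N$ be the preimage of $A$ in $G$. We have shown that $\Ap(G)=\Ap(N)$. Since $N$ is normal in $G$, we have $O_p(N)=1$, and Theorem \ref{thm:HI} applies to $N$.
\end{proof}

\begin{lemma}\label{lm:simple}
Let $S$ be a non-abelian simple $p'$-group. Then the Sylow $p$-subgroups of $\Aut(S)$ are cyclic, and there exists $1\neq y\in S$ such that $C_{\Aut(S)}(y)$ is a $p'$-group.
\end{lemma}

\begin{proof}
We may assume that $p$ divides $|\Aut(S)|$. By \cite[Theorem 7.1.2]{GLS}, $S$ is of Lie type, and every $p$-subgroup of $\Aut(S)$ is conjugate into the cyclic group $\Phi_S$ of field automorphisms.

We use the description of $\Out(S)$ in \cite[Theorem 2.5.12]{GLS}. Let $D\trianglelefteq\Out(S)$ be the group of outer diagonal automorphisms. The quotient $\Out(S)/D$ contains $\Phi_S$ as a normal subgroup of index dividing $6$, so it has a unique subgroup of order $p$. Either $|D|\leq4$, or $S$ is $\PSL_n(t)$ or $\PSU_n(t)$ and $D$ is cyclic of order dividing $n$. In the latter case $n<p$, because $S$ involves $\Alt_n$. So $D$ and $\Aut(D)$ are $p'$-groups, and $\Out(S)$ has a unique subgroup of order $p$.

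Fix $f\in\Aut(S)$ of order $p$. Every subgroup of order $p$ of $\Aut(S)$ lies in $S\langle f\rangle$, so it is $S$-conjugate to $\langle f\rangle$. Since $S$ is not the union of the conjugates of its proper subgroup $C_S(f)$, we can take $y$ outside all of them.
\end{proof}

\section{Set stabilisers in $p$-solvable permutation groups}\label{sec:sets}

The existence of a subset with $p'$-stabiliser is known for solvable groups \cite[Corollary 5.7]{MW}; see \cite{Gl,Sa} for refinements. We need it for $p$-solvable groups.

\begin{proposition}\label{prop:sets}
Let $\Gamma$ be a transitive $p$-solvable permutation group on a set $\Lambda$. Then $\Lambda$ has two subsets of different sizes whose stabilisers in $\Gamma$ are $p'$-groups.
\end{proposition}

\begin{proof}
Call a subset \emph{good} if its stabiliser is a $p'$-group. We use induction on $n=|\Lambda|$. If $\Gamma$ is a $p'$-group, take $\emptyset$ and $\Lambda$. So assume that $p$ divides $|\Gamma|$.

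Suppose that $\Gamma$ has a non-trivial system of blocks. By induction, the group induced on one block has good subsets $Y,Y'$ with $|Y|\neq|Y'|$. Let $X$ be a good subset for the group induced on the set of blocks. Form a subset of $\Lambda$ by taking a translate of $Y$ in each block of $X$, and a translate of $Y'$ in each other block. A $p$-element stabilising this subset stabilises $X$. So it fixes every block, and then it acts trivially on every block. The subset is therefore good, and two choices of $X$ of different sizes give good subsets of different sizes.

Now suppose that $\Gamma$ is primitive. As complements of good subsets are good, it suffices to find one good subset whose size is not $n/2$.

\smallskip\noindent
\textbf{Claim.} Such a subset exists if $|\Gamma|\leq2^{16n/25}$.

Let $x\in\Gamma$ have order $p$, and let $f$ be its number of fixed points. We first show that $f\leq n/5$. We may assume that $x$ fixes a point $\alpha$. Let $M$ be a minimal normal subgroup of $\Gamma$. It is transitive, and it is a $p$-group or a $p'$-group. If it is a $p$-group, then it is abelian and regular, so $f=|C_M(x)|\leq n/p$.

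Let $M$ be a $p'$-group. By coprime action (see \cite[Section 3E]{I}), $C_M(x)$ is transitive on the fixed points of $x$, so $f=|C_M(x):C_{M_\alpha}(x)|$. For each prime $\ell$, there are $x$-invariant Sylow $\ell$-subgroups $T_0\leq T$ of $M_\alpha$ and $M$. Then $C_{T_0}(x)$ and $C_T(x)$ are Sylow $\ell$-subgroups of $C_{M_\alpha}(x)$ and $C_M(x)$, and $|C_T(x):C_{T_0}(x)|\leq|T:T_0|$. Hence $f$ divides $n$. Since $f<n$ and $f\equiv n\not\equiv0\pmod p$, we get $n/f\geq p+1$.

Thus $x$ has at least $4n/(5p)$ cycles of length $p$. The proportion of subsets that it stabilises is at most $2^{-(p-1)4n/(5p)}\leq2^{-16n/25}$. There are fewer than $|\Gamma|/4$ subgroups of order $p$, so more than three quarters of all subsets are good. At most half of all subsets have size $n/2$, and the Claim follows.

\smallskip

Suppose that $\Gamma$ is affine, of degree $n=r^d$ with $r$ prime. Then $|\Gamma|\leq n^{1+\log_2n}$, and the Claim applies if $n\geq81$. If $n<81$, then either $r=2$ and $3\leq d\leq6$, or $d\leq3$ and $n\neq8$. In the first case take the subset
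\[ \{0,e_1,\dots,e_d,e_1+e_2\}, \]
where $e_1,\dots,e_d$ is a basis. It spans the affine space and contains exactly one affine plane, so its stabiliser embeds in $\Sym_4\times\Sym_{d-2}$. In the second case take an affine basis, whose stabiliser embeds in $\Sym_4$. These subsets are good, and their size is not $n/2$.

Finally, suppose that $\Gamma$ is not affine. Its socle is then a non-abelian $p'$-group, and $\Gamma$ does not contain $\Alt_n$. By Mar\'oti's bound \cite[Corollary 1.1]{M}, we have $|\Gamma|<50\,n^{\sqrt n}$, and the Claim applies if $n\geq144$. If $n<144$, then the socle has at most three simple factors, so $p$ divides the order of the outer automorphism group of a factor. By the tables of primitive groups \cite[Appendix B]{DM}, $\Gamma$ is $\PGamL_2(32)$ with $n=33$, or $\PGamL_2(128)$ with $n=129$. Their orders are less than $2^{18}$ and $2^{24}$ respectively, so the Claim applies to both.
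\end{proof}

\section{Linear groups and the orbit theorem}\label{sec:linear}

We begin with primitive linear groups. Here we need two orbits, which will later serve as two colours.

\begin{proposition}\label{prop:primitive}
Let $U$ be a finite vector space over a prime field $\FF_r$, and let $H\leq\GL(U)$ be an irreducible primitive $p$-solvable group with $O_p(H)\neq1$. Then there are two vectors, lying in different $H$-orbits, whose stabilisers are $\Omega$-abelian.
\end{proposition}

We first set up the usual tensor decomposition of $U$. Note that $r\neq p$. By Clifford's theorem, $U$ is a homogeneous module for every normal subgroup of $H$. So each normal subgroup spans a simple subalgebra of $\End(U)$. In particular, $Z(O_p(H))$ spans a field that is normalised by $H$.

Let $L$ be maximal among the subfields of $\End(U)$ that contain this field and are normalised by $H$. It is enough to prove the proposition for the larger group $HL^\times$, so \emph{we assume that $L^\times\leq H$}. Put $q=|L|$. Then $q\equiv1\pmod p$, and hence
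\begin{equation}\label{eq:q}
q>p,\qquad q\geq8,\qquad\text{and}\qquad q\geq11\ \text{ if }p=5.
\end{equation}
Let $H_0=C_H(L)$. The quotient $H/H_0$ embeds in $\Aut(L)$, which is cyclic of order at most $\log_2q$.

Let $R$ be a normal subgroup of $H$ with $L^\times\leq R\leq H_0$. The centre of the simple algebra spanned by $R$ is a field that contains $L$ and is normalised by $H$, so it equals $L$. Therefore $R$ spans a full matrix algebra over $L$, and $Z(R)=L^\times$.

Put $C_0=H_0$. If $C_{j-1}\neq L^\times$, choose a minimal normal subgroup $R_j/L^\times$ of $H/L^\times$ with $R_j\leq C_{j-1}$, and let $C_j=C_{C_{j-1}}(R_j)$. Since $Z(R_j)=L^\times$, we have $C_j<C_{j-1}$. So $C_s=L^\times$ for some $s\geq0$. The groups $R_1,\dots,R_s$ commute pairwise, and this gives a decomposition
\[ U=U_1\otimes_L\dots\otimes_LU_s\otimes_LM \]
in which $R_j$ spans $\End_L(U_j)$. By the Skolem--Noether theorem, each element of $H$ acts as a tensor product of semilinear maps of the factors. Let $H_j$ be the image of $H$ in $\PGamL(U_j)$. As $C_s=L^\times$, we obtain an embedding
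\begin{equation}\label{eq:embedding}
H/L^\times\hookrightarrow\Aut(L)\times H_1\times\dots\times H_s.
\end{equation}

\begin{lemma}\label{lm:projective}
For each $j$, either $H_j$ is $\Omega$-abelian, or $H_j$ has at least two orbits of points of the projective space $\PP(U_j)$ with $\Omega$-abelian stabilisers.
\end{lemma}

\begin{proof}
Write $R=R_j$, $\overline R=R/L^\times$, $d=\dim_LU_j$ and $\PP=\PP(U_j)$, so $|\PP|>q^{d-1}$. Let $J=H_j$ and $J_0=J\cap\PGL(U_j)$. Then $\overline R\leq J_0$, and $J/J_0$ embeds in $\Aut(L)$.

In each case below we declare certain subgroups of order $p$ of $J$ to be \emph{bad}. They will form a union of conjugacy classes, and every subgroup of $J$ containing no bad subgroup will be $\Omega$-abelian. It then suffices to find more than $|J|$ points that are not fixed by any bad subgroup. So if there are $N$ bad subgroups, each fixing a proportion at most $\varphi$ of the points, it suffices to check that
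\begin{equation}\label{eq:count}
N\varphi+|J|/|\PP|<1.
\end{equation}

\smallskip\noindent
\textbf{Case 1.} $\overline R$ is non-abelian.

Here $\overline R=S_1\times\dots\times S_k$, where the $S_i$ are simple $p'$-groups permuted transitively by $J$. An element of $J_0$ that centralises the perfect group $\overline R$ centralises $R$, and is therefore trivial. Thus $J$ embeds in $\Aut(L)\times\Aut(\overline R)$. By Lemma \ref{lm:simple}, a $p$-subgroup of $J$ that normalises every $S_i$ is abelian.

Declare a subgroup of order $p$ to be bad if it moves some $S_i$. If $k<p$, there is none, and $J$ is $\Omega$-abelian. So assume that $k\geq p\geq5$.

The preimages of the $S_i$ in $R$ commute pairwise. Each spans a semisimple algebra whose centre is central in $\End_L(U_j)$, and so equals $L$. Hence $U_j=W_1\otimes\dots\otimes W_k$, where the $W_i$ have a common dimension $m\geq2$ and $J_0\leq\PGL_m(L)\wr\Sym_k$. In particular,
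\[ d=m^k,\qquad |J|\leq q^{(m^2-1)k}\,k!\,\log_2q. \]

Let $\langle x\rangle$ be bad. Suppose first that $x\in J_0$, and choose a $p$-cycle of $x$ on the tensor factors. Identify the corresponding $p$ matrix algebras by means of the powers of $x$. Then $x$ is represented by $x'\otimes x''$, where $x'$ is the cyclic shift on a $p$-th tensor power of an $m$-dimensional space, and $(x'')^p$ is a scalar. The eigenspaces of $x'$ have dimension at most
\[ \frac{m^p+(p-1)m}{p}\leq\frac{m^p}4. \]
Since $x''$ is diagonalisable over an algebraic closure of $L$, the eigenspaces of $x'\otimes x''$ have dimension at most $d/4$. There are at most $p<q$ of them, so $x$ fixes a proportion at most $q^{1-3d/4}$ of the points.

If instead $x\notin J_0$, then by Hilbert's Theorem 90 the fixed points of $x$ form a subgeometry over the subfield of order $q^{1/p}$. There are at most $q^{d/p}$ of them, and the same bound on the proportion holds.

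Thus \eqref{eq:count} follows once $2|J|<q^{3d/4-1}$. As $q\geq8$, we have $2\log_2q<q$, so it is enough that
\[ 2+(m^2-1)k+\log_8k!\leq\tfrac34m^k. \]
For $k=5$ the left side is at most $5m^2$, and the inequality holds. When $k$ increases by one, the left side at most doubles and the right side at least doubles. This settles Case 1.

\smallskip\noindent
\textbf{Case 2.} $\overline R$ is an elementary abelian $\ell$-group.

As $Z(R)=L^\times$, commutation defines a non-degenerate alternating form on $\overline R$, with values in the $\ell$-th roots of unity of $L$. So $|\overline R|=\ell^{2a}$ and $d=\ell^a$ for some $a\geq1$. The automorphisms of $R$ that are trivial on $L^\times$ and on $\overline R$ correspond to $\Hom(\overline R,L^\times)$, and they are all inner. Hence $C_{J_0}(\overline R)=\overline R$, and $J_0/\overline R$ embeds in $\Sp_{2a}(\ell)$. In particular,
\[ |J_0|<\ell^{2a^2+3a}=d^{2a+3}. \]
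Declare the subgroups of order $p$ of $J_0$ to be bad. A subgroup of $J$ containing none of them has cyclic Sylow $p$-subgroups.

An element $y\in R\setminus L^\times$ is conjugate in $R$ to $\omega y$ for every $\ell$-th root of unity $\omega$. So its eigenspaces on $U_j$ have dimension at most $d/\ell$. Now let $x\in\GL(U_j)$ represent an element of order $p$ of $J_0\setminus\overline R$, and let $E$ be an eigenspace of $x$. There is $g\in R$ with $[x,g]\in R\setminus L^\times$. This commutator acts trivially on $E\cap Eg$, so $2\dim E-d\leq d/\ell$.

Put $c=d(1-1/\ell)/2$. We have shown that the fixed points of a bad subgroup lie in at most $p$ subspaces of codimension at least $c$. So we can take $\varphi=pq^{-c}$, and $N\leq|J_0|/(p-1)$. If $d\geq25$, then
\[ N\varphi+|J|/|\PP|\leq\tfrac54|J_0|q^{-c}+|J_0|q^{2-d}<2|J_0|q^{-c}. \]
For $d\geq25$, therefore, \eqref{eq:count} follows from
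\begin{equation}\label{eq:extraspecial}
2d^{2a+3}\leq q^c.
\end{equation}
There are three possibilities.

\emph{(a) $\ell\neq p$.} Let $e$ be the order of $\ell$ modulo $p$. A Sylow $p$-subgroup of $J$ embeds in $\Aut(L)\times\GL_{2a}(\ell)$. If $2a<pe$, then $\GL_{2a}(\ell)$ has abelian Sylow $p$-subgroups, and $J$ is $\Omega$-abelian. Otherwise
\[ d^2\geq(\ell^e)^p\geq\min\{11^5,8^7\}, \]
so $d>400$. We have $a\leq\log_2d$, $c\geq d/4$ and $q\geq8$. Hence \eqref{eq:extraspecial} follows from the inequality $1+(2\log_2d+3)\log_2d\leq3d/4$, which holds for $d\geq400$.

\emph{(b) $\ell=p$ and $a\geq2$.} Here $d\geq25$ and $c=p^{a-1}(p-1)/2$. If $(p,a)=(5,2)$, then \eqref{eq:extraspecial} holds because $2\cdot5^{14}<11^{10}$. In all other cases $c\geq2a^2+3a+1$, and \eqref{eq:extraspecial} holds because $q>p$.

\emph{(c) $\ell=p$ and $a=1$.} The group $J$ is irreducible on $\overline R$, so $J_0/\overline R$ is a $p$-solvable subgroup of $\SL_2(p)$ with trivial $p$-core. Any two distinct Sylow $p$-subgroups generate $\SL_2(p)$, which is not $p$-solvable. Hence $J_0/\overline R$ is a $p'$-group, of order at most $p^2-1$. The bad subgroups are the $p+1$ subgroups of order $p$ of $\overline R$, and each fixes at most $p$ points. By \eqref{eq:q},
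\[ p(p+1)+|J|\leq p(p+1)+p^2(p^2-1)\log_2q<p^4\log_2q<q^{p-1}<|\PP|. \]
This gives \eqref{eq:count} and completes the proof.
\end{proof}

We also use Hering's classification of transitive linear groups, in the following form (see \cite[Appendix 1]{L}).

\begin{theorem}[Hering]\label{thm:hering}
Let $H\leq\GL_n(r)$, with $r$ prime, be transitive on the non-zero vectors of $U=\FF_r^n$. Then one of the following holds:
\begin{enumerate}
\item $H\leq\GamL_1(r^n)$;
\item $H$ has a quasisimple normal subgroup $\SL_a(t)$, $\Sp_{2a}(t)$ or $G_2(t)'$, for which $U$ is the natural module over $\FF_t$;
\item $n\leq4$, or $r^n=3^6$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:primitive}]
The stabiliser of a non-zero vector meets $L^\times$ trivially, so it embeds in the right side of \eqref{eq:embedding}.

Suppose that some $H_i$ is not $\Omega$-abelian. By Lemma \ref{lm:projective}, for every $j$ we can choose a point $\langle u_j\rangle\in\PP(U_j)$ with $\Omega$-abelian stabiliser in $H_j$. For $j=i$ there are two such choices, lying in different $H_i$-orbits. Fix $0\neq w\in M$. An element of $H$ that fixes $u_1\otimes\dots\otimes u_s\otimes w$ fixes each point $\langle u_j\rangle$. So this vector has an $\Omega$-abelian stabiliser, and the two choices for $\langle u_i\rangle$ give vectors in different $H$-orbits.

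Now suppose that every $H_j$ is $\Omega$-abelian. Then every non-zero vector has an $\Omega$-abelian stabiliser. We are done unless $H$ is transitive on the non-zero vectors. In that case we show that $H$ itself is $\Omega$-abelian, so that $0$ can serve as the second vector.

Apply Theorem \ref{thm:hering}. In case (1), $H$ is metacyclic. In case (3), $\GL_n(r)$ has abelian Sylow $p$-subgroups, since $p\geq5$ and $p\neq r$. In case (2), the quasisimple normal subgroup $X$ is perfect, so it lies in $H_0$. Then $L\subseteq\End_X(U)=\FF_t$, and $p$ divides $t-1$. But the simple group $X/Z(X)$ involves $\PSL_2(t)$, so its order is divisible by $p$. This contradicts $p$-solvability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Replacing $H$ by its product with the group of scalars, we may assume that $V$ is irreducible over the prime field. Among the decompositions $V=V_1\oplus\dots\oplus V_k$ whose summands are permuted by $H$, choose one with $k$ maximal. Then $H$ is transitive on the summands, and the group $H^*$ induced on $U=V_1$ by $N_H(U)$ is irreducible and primitive.

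Let $Q=O_p(H)$. By irreducibility, $C_V(Q)=0$. If $N_Q(U)$ acted trivially on $U$, then the sum of the $Q$-orbit of a non-zero vector of $U$ would be a non-zero element of $C_V(Q)$. Hence $O_p(H^*)\neq1$. By Proposition \ref{prop:primitive}, there are $u,u'\in U$ in different $H^*$-orbits with $\Omega$-abelian stabilisers in $H^*$.

By Proposition \ref{prop:sets}, some $X\subseteq\{1,\dots,k\}$ has a $p'$-stabiliser in the permutation group induced by $H$ on the summands. Choose $g_i\in H$ with $Ug_i=V_i$. Put $v_i=ug_i$ for $i\in X$ and $v_i=u'g_i$ for $i\notin X$, and let $v=v_1+\dots+v_k$.

Let $P$ be a Sylow $p$-subgroup of $C_H(v)$. Since $u$ and $u'$ lie in different orbits, $P$ stabilises $X$. So $P$ fixes every summand $V_i$, and hence every $v_i$. Thus $P$ embeds in a direct product of copies of $C_{H^*}(u)$ and $C_{H^*}(u')$, and $\Omega_1(P)$ is abelian.
\end{proof}

\section{Proof of the main result}\label{sec:main}

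\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lm:coprime}(1), we must show that $\lambda_G$ is not identically zero on $O_{p'}(G)$. Let $G$ be a counterexample of minimal order. Then $G\neq1$.

\smallskip\noindent
\textbf{Step 1.} If $1\neq K$ is a normal $p'$-subgroup of $G$, then $O_p(G/K)\neq1$.

Otherwise, by minimality, $\lambda_{G/K}(gK)\neq0$ for some $gK\in O_{p'}(G/K)=O_{p'}(G)/K$. By Lemma \ref{lm:coprime}(2), $\lambda_G$ is non-zero at some element of $gK\subseteq O_{p'}(G)$, a contradiction.

\smallskip\noindent
\textbf{Step 2.} We have $F^*(G)=N_1\times\dots\times N_t$, where the $N_i$ are minimal normal $p'$-subgroups of $G$.

The Fitting subgroup $F(G)$ is a $p'$-group, and $F(G/\Phi(G))=F(G)/\Phi(G)$, where $\Phi(G)$ is the Frattini subgroup. So $O_p(G/\Phi(G))=1$, and Step 1 gives $\Phi(G)=1$. By Gasch\"utz's theorem \cite[III.4.5]{Hu}, $F(G)$ is a direct product of minimal normal subgroups of $G$. The centre of the layer of $G$ lies in $\Phi(G)$, so the components of $G$ are simple. They are $p'$-groups because $G$ is $p$-solvable. This proves Step 2.

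\smallskip

We now choose an element $x_i\in N_i$ for each $i$. Write $G_i=G/C_G(N_i)$.

\smallskip\noindent
\textbf{Step 3.} If $N_i$ is abelian, there is $x_i\in N_i$ such that $C_{G_i}(x_i)$ is $\Omega$-abelian.

Let $Q/N_i=O_p(G/N_i)$, which is non-trivial by Step 1. If $Q$ centralised $N_i$, its Sylow $p$-subgroup would be normal in $G$. So the image of $Q$ in $G_i$ is a non-trivial normal $p$-subgroup. Apply Theorem \ref{thm:orbit} to $G_i$ acting on $N_i$.

\smallskip\noindent
\textbf{Step 4.} If $N_i=S_1\times\dots\times S_k$ is a product of non-abelian simple groups, there are $x_i\in N_i$ and $X\subseteq\{1,\dots,k\}$ such that:
\begin{itemize}
\item $x_i$ centralises $S_j$ for $j\in X$;
\item every $p$-subgroup of $C_G(x_i)$ normalises each $S_j$, and centralises $S_j$ for $j\notin X$.
\end{itemize}
In particular, $C_{G_i}(x_i)$ has abelian Sylow $p$-subgroups.

By Proposition \ref{prop:sets}, choose $X$ with $p'$-stabiliser in the group induced by $G$ on the factors. For $j\notin X$, choose $1\neq y_j\in S_j$ as in Lemma \ref{lm:simple}, and put $x_i=\prod_{j\notin X}y_j$. A $p$-subgroup centralising $x_i$ stabilises $X$, so it normalises each $S_j$. For $j\notin X$ it centralises $y_j$, and hence $S_j$. The last assertion follows because the groups $\Aut(S_j)$ have cyclic Sylow $p$-subgroups.

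\smallskip\noindent
\textbf{Step 5.} Conclusion.

Let $x=x_1\cdots x_t\in O_{p'}(G)$, and let $C=C_G(x)=\bigcap_iC_G(x_i)$. The kernel of the map $G\to G_1\times\dots\times G_t$ is $C_G(F^*(G))=Z(F^*(G))$, which is a $p'$-group. So a Sylow $p$-subgroup of $C$ embeds in $\prod_iC_{G_i}(x_i)$. By Steps 3 and 4, $C$ is $\Omega$-abelian.

We claim that $O_p(C)=1$. If $Y$ is a $p'$-subgroup of $C$ normalised by $O_p(C)$, then $[O_p(C),Y]\leq O_p(C)\cap Y=1$. This applies to each abelian $N_i$, and to the factors $S_j$ with $j\in X$ in Step 4. The remaining factors $S_j$ are centralised by $O_p(C)$, again by Step 4. Thus $O_p(C)$ centralises $F^*(G)$, and the claim follows.

Lemmas \ref{lm:coprime}(1) and \ref{lm:HI} now give $\lambda_G(x)=\rchi(\Ap(C))\neq0$, which is the final contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that the element $x$ of Theorem \ref{thm:main} cannot always be chosen with a $p'$-centraliser. It also shows that the values of $\lambda_G$ can have any prescribed common divisor.

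\begin{example}\label{ex:semilinear}
Let $r\equiv1\pmod p$ be a prime, let $V=\FF_{r^p}$, and let $G=V\rtimes\GamL_1(r^p)$. Then $O_p(G)=1$, and every $p'$-element of $G$ lies in $O_{p'}(G)$.

A $p'$-element outside $V$ is conjugate to a scalar different from $1$. Its centraliser has a normal subgroup of order $p$, so $\lambda_G$ vanishes there. For $0\neq v\in V$ we have $C_G(v)=V\rtimes C_p$, which has $r^{p-1}$ subgroups of order $p$. Hence $\lambda_G(v)=r^{p-1}-1$. Since $\lambda_{G/V}=0$, Lemma \ref{lm:coprime}(2) gives
\[ \lambda_G(1)=-(r^p-1)(r^{p-1}-1). \]
So every value of $\lambda_G$ is a multiple of $r^{p-1}-1$, and every element of $G$ has a fixed point on $\Ap(G)$. By Dirichlet's theorem, $r$ can be chosen so that $r^{p-1}-1$ is divisible by any given positive integer.
\end{example}

The second example shows that the hypothesis $p\geq5$ cannot be weakened to $p\geq3$ in Theorem \ref{thm:orbit}.

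\begin{example}\label{ex:three}
Let $\Gamma=\mathrm{A}\GamL_1(8)$, the solvable doubly transitive group of degree $8$. Every subset of the eight points is stabilised by an element of order $3$ of $\Gamma$ (see \cite{Gl}). The solvable group $H=\GamL_1(64)\wr\Gamma$ acts irreducibly on $V=\FF_{64}^{\,8}$, and $O_3(H)\neq1$.

Every vector of $V$ is $H$-conjugate to one whose coordinates all lie in $\{0,1\}$. The stabiliser of such a vector contains the field automorphisms of order $3$ of all eight coordinates. It also contains an element of order $3$ of $\Gamma$. So every vector stabiliser contains $C_3\wr C_3$, which is non-abelian and generated by elements of order $3$.
\end{example}

This example does not contradict (L-QC), and we leave open whether (L-QC) holds for $3$-solvable groups at $p=3$.

\end{document}
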